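\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Invasions without a spreading speed for\\ integrodifference equations with unimodal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a population governed by a homogeneous scalar equation $u_{t+1}=K*f(u_t)$ with unimodal $f$ need not have an asymptotic spreading speed.

Our prototype is the Mackey--Glass type growth function $f(u)=(\lambda u+bu^{3/2})/(1+u^n)$, combined with the Laplace kernel on the line or the Gaussian kernel in any dimension. Every $\lambda\ge0$ is allowed, so both bistable and monostable equations are covered. For large $n$ and $b$, any prescribed sequence of slow and fast episodes of invasion is realized by a solution starting from the indicator function of an interval or of a spherical shell. For uncountably many of these solutions the lower speed is strictly smaller than the upper speed. For another unimodal function, two open sets of initial data invade at different rates. The proofs reduce the motion of the front to an interval map, which is an Abel transform of the growth function. This map is then analyzed in a limit where the growth function is discontinuous. No computer assistance is needed.
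\end{abstract}

\section{Introduction}\label{sec1}

We consider integrodifference equations
\begin{equation}\label{Ef}\tag{$E_f$}
u_{t+1}(x)=\int_{\R^d}K(x-y)f(u_t(y))\,dy,\qquad t=0,1,2,\dots,
\end{equation}
where $K$ is a probability density and $f:[0,\infty)\to[0,\infty)$ is a bounded $C^1$ function with $f(0)=0$. They are a standard model for the spread of a species with separate growth and dispersal stages; see \cite{KLD,Lutscher}. The initial function $u_0$ is always nonnegative, bounded, measurable and compactly supported. For a small $\theta>0$ put
$$
R_t(\theta)=\sup\{x\cdot e_1: u_t(x)\ge\theta\},\qquad
\underline c=\liminf_{t\to\infty}\frac{R_t(\theta)}{t},\qquad
\overline c=\limsup_{t\to\infty}\frac{R_t(\theta)}{t},
$$
where $e_1$ is the first unit vector. The basic theorems of the subject say that every successful invasion satisfies $\underline c=\overline c=c^*$, with a spreading speed $c^*$ that depends only on the equation.

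For nondecreasing $f$ this is due to Weinberger \cite{W}; see Lui \cite{Lui} for the bistable case. The proofs use the comparison principle, which is lost when $f$ is unimodal, that is, first increasing and then decreasing. If $f'(0)>1$, one can still follow Thieme \cite{Thieme} and enclose $f$ between two monotone functions. This gives a lower bound for $\underline c$ and an upper bound for $\overline c$. The bounds agree when $f(u)\le f'(0)u$; see Hsu and Zhao \cite{HZ} and Li, Lewis and Weinberger \cite{LLW}.

An Allee effect destroys the inequality $f(u)\le f'(0)u$, and for unimodal growth with an Allee effect much less is known. Sullivan, Li, Miller, Neubert and Shaw \cite{SLMNS} found in simulations that the distance gained per generation can fluctuate, periodically or irregularly, in a constant environment. The closest rigorous work known to us is that of Nestor and Li \cite{NL}. For a piecewise constant $f$ they constructed waves of period two, whose mean speed is still an asymptotic spreading speed. For reaction--diffusion equations, solutions with $\underline c<\overline c$ have been obtained by building oscillations into the medium \cite{GGN} or into the tail of the initial function \cite{HN}. To our knowledge it has remained open whether \eqref{Ef}, with a unimodal $f$ and a thin-tailed kernel, always has a spreading speed. We prove that it does not.

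The method comes from delay differential equations. Benedek and Krisztin \cite{BK}, continuing \cite{BKV,BKS}, study the feedback $u^k/(1+u^n)$ through its discontinuous limit as $n\to\infty$, which vanishes for $u>1$. A solution of the limiting equation that stays above $1$ for long enough forgets its past and becomes an explicit exponential. Conclusions drawn from this carry over to large $n$, because solutions spend little time near the discontinuity. We use the same mechanism in space. A wide overcrowded zone, in which reproduction is switched off, screens the front from nearly everything behind it.

Our prototype is
\begin{equation}\label{proto}
f(u)=\frac{\lambda u+bu^{3/2}}{1+u^n},\qquad \lambda\ge0,\quad b>0,\quad n\ge2 .
\end{equation}
By Descartes' rule of signs, $f$ is unimodal. For $\lambda>1$ it has exactly one positive fixed point (the monostable case). For $\lambda<1$ and large $b$ it has two (the bistable case). The kernels are as follows.
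\begin{enumerate}
\item[$(C_K)$] $K(x)$ is a constant multiple of $e^{-|x|^p}$, where either $d=1$ and $p\ge1$, or $d\ge2$ and $p=2$.
\end{enumerate}
The values $p=1$ and $p=2$ give the Laplace and the Gaussian kernel. Let $\phi_{\varrho,w}$ be the indicator function of $\{x\in\R^d:\bigl||x|-\varrho\bigr|\le w\}$. For $d=1$ we always take $\varrho=0$, so that this set is the interval $[-w,w]$. We write $R_t=R_t(1/2)$.

The main result is the following.

\begin{theorem}\label{thm:main}
Suppose $(C_K)$ with $p\in\{1,2\}$, fix $\lambda\ge0$, and let $f$ be given by \eqref{proto}. If $n$ is sufficiently large and $b\ge b_0(n)$, then there exist $\varrho\ge0$, $N\in\N$ and $0<c_-<c_+$ with the following properties.
\begin{itemize}
\item[(A)] For every sequence $(s_j)_{j\ge1}$ of signs there is a $w>0$ such that the solution of \eqref{Ef} with $u_0=\phi_{\varrho,w}$ satisfies, for all $j\ge1$,
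$$
R_{(j+1)N}-R_{jN}\le Nc_-\ \text{ if } s_j=-,\qquad
R_{(j+1)N}-R_{jN}\ge Nc_+\ \text{ if } s_j=+ .
$$
\item[(B)] Uncountably many of these solutions satisfy
$$
0<\underline c\le c_-<c_+\le\overline c<\infty\qquad\text{for every }\theta\in(0,1/2].
$$
\item[(C)] If $\lambda>1$, each solution in (A) satisfies $\inf\{u_t(x):t\ge1,\ |x|\le R_t\}>0$.
\end{itemize}
\end{theorem}

By (C), in the monostable case the population really occupies the whole ball of radius $R_t$. The second result shows that the dependence of the speed on the initial function can be stable under perturbation.

\begin{theorem}\label{thm:two}
Suppose $(C_K)$ with $d=1$ and $p\in\{1,2\}$. There exist a unimodal $C^\infty$ function $f$, numbers $0<c_-<c_+$, and $w_-,w_+>0$ such that
$$
0<\underline c\le\overline c\le c_-\ \text{ for } u_0=\phi_{0,w_-},\qquad
\underline c\ge c_+\ \text{ for } u_0=\phi_{0,w_+},
$$
for every $\theta\in(0,1/2]$. Both statements persist under perturbations of $u_0$ that are supported in a given bounded set and are sufficiently small in $L^1$.
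\end{theorem}

Both theorems follow from a description of the front that holds for a general class of growth functions. Put $q=3^{p-1}$.
\begin{enumerate}
\item[$(C_f)$] $f=bg+h$, where $g,h\in C^1([0,\infty))$ are nonnegative and $g>0$ on $(0,\infty)$. There are $k>1$, $m\ge p(q+1)$ and $C>0$ such that, for all $u>0$,
$$
g(u)+u|g'(u)|\le C\min\{u^k,u^{-m}\},\qquad h(u)+u|h'(u)|\le C\min\{u,u^{-m}\}.
$$
\end{enumerate}
For $r\ge0$ and $j\in\{1,q\}$ define
\begin{equation}\label{defT}
A=\int_0^\infty\frac{g(u)}{u^2}\,du,\qquad
\psi_j(r)=\int_0^\infty g\Bigl(v+\frac r{4v}\Bigr)v^{j-1}\,dv,\qquad
T(r)=\frac4A\,\psi_1(r).
\end{equation}
We will see that $\psi_1(r)=\int_0^\infty g(\sqrt{r+s^2})\,ds$, so $T$ is an Abel transform of $g$. It does not depend on the kernel.

\begin{theorem}\label{thm:red}
Suppose $(C_K)$ and $(C_f)$ with $g,h$ fixed. Let $I\subset(0,\infty)$ be a compact interval and let $\delta>0$. For all sufficiently large $b$ there exist $\varrho\ge0$, $t_0\ge2$, a compact interval $P\subset(0,\infty)$ and positive numbers
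$$
c_b=(1+o(1))(\ln b)^{1/p},\qquad \eta_b=b^{1-3^p+o(1)}
$$
with the following property. To the solution with $u_0=\phi_{\varrho,w}$, $w\in P$, one can assign numbers $x_t$ $(t\ge1)$ and $r_t\ge0$ $(t\ge2)$, continuous in $w$, such that $r_2(P)\supset I$ and
\begin{itemize}
\item[(i)] $|r_{t+1}-T(r_t)|\le\delta$ for $t\ge2$;
\item[(ii)] $|x_{t+2}-x_{t+1}-c_b-(2-q)\eta_b\psi_q(r_t)|\le\delta\eta_b$ for $t\ge t_0$;
\item[(iii)] $|x_{t+1}-x_t-c_b|\le2$ and $|R_t(\theta)-x_t|\le C_\theta$ for $t\ge1$ and $\theta\in(0,1/2]$, with $C_\theta$ independent of $t$ and $w$.
\end{itemize}
If $d=1$, such sequences also exist for all initial functions that are supported in a given bounded set and are sufficiently close to $\phi_{0,w}$ in $L^1$. The number $r_2$ depends continuously on the initial function.
\end{theorem}

The meaning of $r_t$ is as follows. For large $b$ the front is followed by a high peak, and the peak is followed by a trough. In the trough the solution is close to a sum of two exponentials, and $\sqrt{r_t}$ is the infimum of this sum. The offspring of the trough determine the next trough, which gives (i). A very small fraction of them jumps over the peak and reaches the front, which gives (ii). We need no information about the solution further back, where it may be very complicated. For the prototype, the map $T$ can be analyzed by hand in the limit $n\to\infty$. It has a horseshoe on which the averages of $\psi_q$ are not all equal.

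The gap $c_+-c_-$ that we obtain is small, of order $\eta_b$. We give no numerical values for $n$ and $b$, and we do not claim that the widths $w$ in Theorem \ref{thm:main}(B) form a set of positive measure.

Section \ref{sec2} rescales the equation and collects facts about the kernel and the functions $\psi_j$. Section \ref{sec3} treats the part of the solution ahead of the peak. Section \ref{sec4} adds the remaining part and proves Theorem \ref{thm:red}. The discontinuous limit is studied in Section \ref{sec5}. Theorems \ref{thm:main} and \ref{thm:two} are proved in Sections \ref{sec6} and \ref{sec7}.

\section{Preliminaries}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we assume $(C_K)$ and $(C_f)$, keep $g,h$ fixed, and let $b\to\infty$. Constants $C$ do not depend on $b$. The terms $o(1)$ are uniform in all other quantities. When we add the word \emph{locally}, the space variable is restricted to an arbitrary fixed bounded set.

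Let $k_p=1/\int_\R e^{-|x|^p}dx$. For large $b$ define $L>1$ and $\ell\le1$ by
$$
\ell=(pL^{p-1})^{-1/p},\qquad e^{L/p}=Abk_p\ell .
$$
Then $L=(p+o(1))\ln b$ and $e^{L/p}\le Cb$. Until the end of Section \ref{sec4}, lengths are measured in units of $\ell$. For $d=1$, equation \eqref{Ef} becomes
\begin{equation}\label{scaled}
u_{t+1}=\frac1A\,\kappa*g_b(u_t),\qquad g_b=g+\frac hb,\qquad
\kappa(x)=\exp\Bigl[\frac Lp\Bigl(1-\Bigl|\frac xL\Bigr|^p\Bigr)\Bigr].
\end{equation}
Put
$$
J(z)=\kappa(L+z),\qquad E(z)=e^{-z},\qquad \eps=\kappa(3L)=e^{-(3^p-1)L/p}.
$$
Since $\kappa$ is even, $J(z-2L)=J(-z)$. Fix $\gamma\in(0,1)$ with $k\gamma>1$ and $1-\gamma<1/p$.

\begin{proposition}\label{prop:J}\
\begin{itemize}
\item[(i)] $J\le E$. The functions $J(z)e^z$, $-J'(z)e^z$ and $\eps^{-1}J(z+2L)e^{qz}$ are bounded on $\R$ uniformly in $b$, and they equal $1+o(1)$ locally.
\item[(ii)] On $[-2L,0]$ we have $J(z)\ge\exp(\min\{-z,z+2L\}/p)\ge1$ and $|J'|\le J$. On $[-3L,L]$ we have $|J'|\le CJ$.
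\item[(iii)] $b^{-1}\int_\R(J+|J'|)e^{\gamma z}dz=o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $\ln\kappa$ is concave, and its derivative at $x\ne0$ is $-\operatorname{sgn}(x)|x/L|^{p-1}$. The tangent lines at $L$ and $3L$ give $J(z)\le e^{-z}$ and $J(z+2L)\le\eps e^{-qz}$. At bounded distance from $L$ and $3L$ the derivative tends to $-1$ and $-q$, which gives the limits in (i). For $x=vL$ with $v\ge1$,
$$
|\kappa'(x)|e^{x-L}=v^{p-1}\exp\Bigl[-L\Bigl(\frac{v^p-1}p-(v-1)\Bigr)\Bigr]\le C .
$$
For $|x|\le L$ we have $|\kappa'|\le\kappa$. Hence $\kappa(x)+|\kappa'(x)|\le Ce^{L-|x|}$ on $\R$. This completes (i), and it bounds the expression in (iii) by $Ce^{(1-\gamma)L-L/p}$. Statement (ii) follows from the formula for $(\ln\kappa)'$ and from $|x/L|^p\le|x/L|$ on $[-L,L]$.
\end{proof}

A function $e$ will be called \emph{negligible} if
$$
|e(z)|\le\eps^2e^{-\gamma(z+3L)}\qquad\text{for all }z\ge-3L .
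$$
For $d\ge2$ we only consider radial functions. We identify them with their profiles, extended by zero to the negative half-line. Far from the origin they obey \eqref{scaled} up to a negligible error.

\begin{proposition}\label{prop:rad}
Let $C_1>0$ and a large $b$ be given. There is a $\varrho\ge0$, equal to $0$ if $d=1$, with the following property. Suppose that $X\ge\varrho$, $|\sigma|\le L$, and that $U=u_t(X+\cdot)$ satisfies $g_b(U(y))\le C_1e^{-\gamma y}$ on $\R$. Then
\begin{equation}\label{step}
u_{t+1}(X+L+\sigma+z)=\frac1A\int_\R J(z+\sigma-y)g_b(U(y))\,dy+e(z)
\end{equation}
with a negligible function $e$.
\end{proposition}

\begin{proof}
For $d=1$ this is \eqref{scaled}, with $e=0$. For $d\ge2$, integration of the Gaussian over spheres shows that the kernel acting on profiles is $\kappa(r-r')H(r,r')$, where $H=0$ for $r'\le0$ and
$$
H(r,r')=\Bigl(\frac{r'}r\Bigr)^{(d-1)/2}\iota(2\ell^2rr'),\qquad \iota(s)=\sqrt{2\pi s}\,e^{-s}\,\mathrm I_{d/2-1}(s)
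$$
for $r'>0$. Here $\mathrm I_\nu$ is the modified Bessel function. The function $\iota$ is bounded and tends to $1$ at infinity. Thus $H(r,r+s)\to1$ as $r\to\infty$, and $H(r,r+s)\le C(1+|s|)^d$ for $r\ge1$. For $z\ge-3L$ put $r=X+L+\sigma+z\ge\varrho-3L$. Then
$$
|e(z)|\le\frac{C_1}A\,e^{-\gamma z}\int_\R\kappa(s)e^{-\gamma s}|H(r,r+s)-1|\,ds .
$$
The integral tends to $0$ as $r\to\infty$, so every sufficiently large $\varrho$ works.
\end{proof}

We turn to the functions $\psi_j$. The substitution $s=v-r/(4v)$ gives
\begin{equation}\label{psis}
\psi_j(r)=\int_0^\infty g(u)\,\frac{(u+s)^j+(u-s)^j}{2^ju}\,ds,\qquad u=\sqrt{r+s^2}.
\end{equation}
In particular,
\begin{equation}\label{psi13}
\psi_1(r)=\int_0^\infty g(\sqrt{r+s^2})\,ds,\qquad
\psi_3(r)=\int_0^\infty g(\sqrt{r+s^2})\Bigl(s^2+\frac r4\Bigr)ds .
\end{equation}
The fraction in \eqref{psis} is at most $u^{j-1}$, so the integrand is at most $C\min\{1,s^{-2}\}$. By dominated convergence, $\psi_j$ is continuous and vanishes at infinity. Hence $T$ and $\psi_q$ are bounded and uniformly continuous on $[0,\infty)$. The definitions \eqref{defT} also make sense for discontinuous functions, and the next result lets us pass to such a limit.

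\begin{proposition}\label{prop:lim}
Let $g_n$ be continuous functions with $0\le g_n(u)\le C\min\{u^k,u^{-q-1}\}$, where $C$ and $k>1$ do not depend on $n$. Suppose that $g_n\to g_\infty$ locally uniformly on $(0,\infty)\setminus Z$, where $Z$ is finite and $\int g_\infty>0$. Then the functions $T$ and $\psi_q$ associated with $g_n$ converge, uniformly on $[0,\infty)$, to those associated with $g_\infty$.
\end{proposition}

\begin{proof}
The constants $A$ converge by dominated convergence. In \eqref{psis}, the range $s>S$ contributes at most $C/S$, uniformly in $n$ and $r$. The set of $s$ for which $\sqrt{r+s^2}$ is within $\delta<1$ of $Z$ has measure at most $C\sqrt\delta$, uniformly in $r$. For the remaining values of $u$, the product $u^{j-1}|g_n(u)-g_\infty(u)|$ tends to $0$ uniformly. Let $n\to\infty$, then $\delta\to0$ and $S\to\infty$.
\end{proof}

\section{Results on the leading edge}\label{sec3}

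In a frame attached to the front, the peak will lie near $z=-L$ and the trough near $z=-2L$. In this section we keep only the offspring produced in $[-L,\infty)$. Put
$$
\beta=q+1,\qquad \omega(z)=\max\{e^{-\gamma z},e^{-\beta z}\},\qquad \|U\|=\sup_{z\ge-L}\frac{|U(z)|}{\omega(z)} .
$$
For $j\in\{1,q\}$ the ratio $E^j/\omega$ tends to $0$ as $|z|\to\infty$. Therefore
\begin{equation}\label{princ}
\text{if $|V|\le CE^j$ and $V=o(1)$ locally, then $\|V\|=o(1)$.}
\end{equation}

Let $g_0>0$ be the minimum of $g$ on $[e^{-2}/2,\,2e^2]$. Fix $c_0\in(0,1)$ with $2c_0\le g_0/(eA)$; in Section \ref{sec4} it will be chosen small, independently of $b$. For $\delta_0\in(0,1)$, let $\cU$ be the set of continuous functions $U:[-L,\infty)\to[0,\infty)$ with
$$
\|U-E\|\le\delta_0,\qquad U\ge c_0J\ \text{ on }[-L,0].
$$
This set is convex, is complete for $\|\cdot\|$, and contains $E$. If $U\in\cU$, then $U(y)\le2e^{-\gamma y}$ for $y\ge0$, and $U(y)\ge c_0e^{-y/p}$ for $y\le0$. Put $\Theta(y)=\min\{1,e^{-k\gamma y}\}$. Since $m\ge p\beta$, condition $(C_f)$ gives, for $y\ge-L$,
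\begin{equation}\label{dom}
\begin{gathered}
g(U)+|g'(U)|\omega\le C\Theta,\qquad h(U)+|h'(U)|\omega\le Ce^{-\gamma y},\\
g_b(U)\le C\min\{e^{\beta y},e^{-\gamma y}\},
\end{gathered}
\end{equation}
with $C$ independent of $\delta_0$. Note that $e^y\Theta(y)$ is integrable on $\R$.

Define
$$
\Lambda\varphi=\frac1A\int_{-L}^\infty e^y\varphi(y)\,dy,\qquad
(\cJ_\sigma\varphi)(z)=\frac1A\int_{-L}^\infty J(z+\sigma-y)\varphi(y)\,dy\quad(z\in\R).
$$
By the definition of $A$ we have $\Lambda g(E)=1+o(1)$. By \eqref{dom} and the convexity of $\cU$, we have $|\Lambda g(U)-\Lambda g(E)|\le C\|U-E\|$. Hence we can fix $\delta_0$ so small that, for large $b$, every $U\in\cU$ satisfies $E/2\le U\le2E$ on $[-2,2]$ and
$$
\sigma(U):=\ln\Lambda g(U)\in[-1,1].
$$
The map for the leading edge is
$$
\cF(U)=\cJ_{\sigma(U)}\,g_b(U).
$$
We first show that $\cJ_\sigma$ is close to an operator of rank one.

\begin{proposition}\label{prop:rank}
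Let $|\sigma|\le1$, $|\varphi|\le\Theta$ and $|\chi(y)|\le e^{-\gamma y}$. Then
$$
\bigl\|\cJ_\sigma(\varphi+\chi/b)-e^{-\sigma}(\Lambda\varphi)E\bigr\|=o(1),\qquad
\bigl\|\partial_\sigma\cJ_\sigma(\varphi+\chi/b)+e^{-\sigma}(\Lambda\varphi)E\bigr\|=o(1).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:J}(iii), the terms containing $\chi$ are bounded by $o(1)e^{-\gamma z}$. Moreover,
$$
|(\cJ_\sigma\varphi)(z)-e^{-\sigma-z}\Lambda\varphi|\le Ce^{-z}\int_\R\bigl|J(z+\sigma-y)e^{z+\sigma-y}-1\bigr|\,e^y\Theta(y)\,dy .
$$
By Proposition \ref{prop:J}(i), the integral is bounded and is $o(1)$ locally. Now \eqref{princ} gives the first claim. The second follows in the same way, with $-J'$ in place of $J$.
\end{proof}

Put $a=A^{-1}\int_0^\infty g(u)\,du$.

\begin{proposition}\label{prop:F}
For large $b$ and $U,\tilde U\in\cU$ the following hold.
\begin{itemize}
\item[(i)] $\|\cF(U)-E\|=o(1)$, and $\cF(U)\ge2c_0J$ on $[-2L,0]$.
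\item[(ii)] $\|\cF(U)-\cF(\tilde U)\|\le o(1)\|U-\tilde U\|$. Consequently $\cF$ has a unique fixed point $U_*\in\cU$, and $\|U_*-E\|=o(1)$.
\item[(iii)] If $\|U-E\|+\|\tilde U-E\|=o(1)$, then $\sigma(U)=o(1)$,
\begin{equation}\label{dsigma}
\sigma(U)-\sigma(\tilde U)=\Lambda\bigl(g'(E)(U-\tilde U)\bigr)+o(1)\|U-\tilde U\|,
\end{equation}
and $\cF(U)(\zeta-2L)=ae^\zeta+o(1)$ locally in $\zeta$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The first claim follows from \eqref{dom}, Proposition \ref{prop:rank} and the definition of $\sigma(U)$. Let $z\in[-2L,0]$. We have $g(U)\ge g_0$ on $[-2,2]$, and one half of $[z-1,z+1]$ lies in $[-2L,0]$. Proposition \ref{prop:J}(ii) therefore gives
$$
\cF(U)(z)\ge\frac{g_0}A\int_{z-1}^{z+1}J(y)\,dy\ge\frac{g_0}{eA}J(z)\ge2c_0J(z).
$$

(ii) Let $V=U-\tilde U$, $U_s=\tilde U+sV$ and $\sigma=\sigma(U_s)$ for $s\in[0,1]$. By \eqref{dom} we may differentiate under the integral signs, and we obtain
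\begin{equation}\label{sdot}
\dot\sigma=e^{-\sigma}\Lambda(g'(U_s)V),\qquad
\frac d{ds}\cF(U_s)=\cJ_\sigma(g_b'(U_s)V)+\dot\sigma\,\partial_\sigma\cJ_\sigma g_b(U_s).
\end{equation}
In particular $|\dot\sigma|\le C\|V\|$. By Proposition \ref{prop:rank}, the last two terms equal $\dot\sigma E$ and $-\dot\sigma E$, up to errors of norm $o(1)\|V\|$. This proves the estimate. By (i), $\cF$ followed by restriction to $[-L,\infty)$ maps $\cU$ into itself, so the contraction principle applies.

(iii) The relation $\sigma(U)=o(1)$ follows from the estimates for $\Lambda g(U)$ above. We have $U_s-E=o(1)$ locally, so \eqref{dom} and dominated convergence give $\Lambda(|g'(U_s)-g'(E)|\omega)=o(1)$. Integrating the first identity in \eqref{sdot} yields \eqref{dsigma}. Finally,
$$
\cF(U)(\zeta-2L)=\frac1A\int_{-L}^\infty J(y-\zeta-\sigma(U))\,g_b(U(y))\,dy .
$$
Since $\beta\ge2$, the integrand is at most $Ce^{\zeta-|y|}$. Hence the right-hand side converges locally uniformly to $A^{-1}e^\zeta\int_\R e^{-y}g(e^{-y})\,dy=ae^\zeta$.
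\end{proof}

\section{Proof of Theorem \ref{thm:red}}\label{sec4}

A measurable function $U:\R\to[0,\infty)$ is called \emph{admissible} if its restriction to $[-L,\infty)$ belongs to $\cU$ and $U\ge c_0J$ on $[-2L,0]$. Nothing is assumed about the size of $U$ on $(-\infty,-2L)$.

Let $U$ be admissible and put $G(\zeta)=g_b(U(\zeta-2L))$ for $\zeta\le L$. By Proposition \ref{prop:J}(ii), $U(\zeta-2L)\ge c_0e^{\zeta/p}$ for $0\le\zeta\le L$. Since $g_b$ is bounded, it follows that
\begin{equation}\label{Gbound}
G(\zeta)\le C\min\{1,e^{-\beta\zeta}\},\qquad\text{so that}\qquad e^{j\zeta}G(\zeta)\le Ce^{-|\zeta|}\quad\text{for }j\in\{1,q\}.
\end{equation}
This estimate expresses the screening by the peak. Define
$$
\mu_j(U)=\frac1A\int_{-\infty}^Le^{j\zeta}G(\zeta)\,d\zeta,\qquad
\cW(U)(z)=\frac1A\int_{-\infty}^LJ(z+\sigma(U)-\zeta+2L)\,G(\zeta)\,d\zeta .
$$
Then $\mu_j(U)\le C$. For $\sigma=\sigma(U)$, the integral term in \eqref{step} is exactly $\cF(U)+\cW(U)$.

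\begin{proposition}\label{prop:W}
If $U$ is admissible and $\|U-E\|=o(1)$, then
\begin{itemize}
\item[(i)] $\|\cW(U)-\eps\mu_q(U)E^q\|=o(\eps)$;
\item[(ii)] $\cW(U)(\zeta-2L)=\mu_1(U)e^{-\zeta}+o(1)$ locally in $\zeta$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\sigma(U)=o(1)$. By Proposition \ref{prop:J}(i), the kernel $\eps^{-1}J(z+\sigma(U)-\zeta+2L)$ is bounded by $Ce^{q(\zeta-z)}$ and equals $e^{q(\zeta-z)}+o(1)$ locally in $(z,\zeta)$. Together with \eqref{Gbound}, this shows that $\eps^{-1}\cW(U)-\mu_q(U)E^q$ is bounded by $CE^q$ and is $o(1)$ locally. So (i) follows from \eqref{princ}. At $z=\zeta'-2L$ the kernel in $\cW(U)$ is $J(\zeta'+\sigma(U)-\zeta)$. It is bounded by $Ce^{\zeta-\zeta'}$ and equals $e^{\zeta-\zeta'}+o(1)$ locally. Hence \eqref{Gbound} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
We work in the rescaled variables. At the end, $\varrho$ and $P$ are to be multiplied by $\ell$.

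\emph{Step 1: The first generation.}
Put $\nu(w)=2A^{-1}g(1)\sinh w$. Choose a compact interval $P\subset(0,\infty)$, independent of $b$, whose image under $w\mapsto4a^2/\nu(w)^2$ contains $I$ in its interior. For $w\in P$ and $\nu=\nu(w)$ let
$$
V(z)=\frac{g_b(1)}A\int_{-w}^wJ(z+\ln\nu-y)\,dy .
$$
Proposition \ref{prop:J}(i), the symmetry of $J$ and \eqref{princ} give
\begin{equation}\label{first}
\|V-E\|=o(1),\qquad V(\zeta-2L)=\nu^2e^\zeta+o(1)\ \text{ locally}.
\end{equation}
By Proposition \ref{prop:J}(ii) we can choose $c_0$, independently of $b$ and $w$, so that $V\ge2c_0J$ on $[-2L,0]$. This fixes the set $\cU$.

By \eqref{dom} and the boundedness of $g_b$, there is a $C_1$ such that $g_b(U(y))\le C_1e^{-\gamma y}$ for all admissible $U$, and also for the indicator functions of $[-w,w]$, $w\in P$. Take $\varrho$ from Proposition \ref{prop:rad}, with $\varrho>3L+\max P$ if $d\ge2$. Let $u_0=\phi_{\varrho,w}$ and
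$$
X_1=\varrho+L+\ln\nu,\qquad U_1=u_1(X_1+\cdot).
$$
Then $U_1-V$ is negligible. A negligible function has norm at most $\eps^2$, and its absolute value on $[-2L,0]$ is at most $\eps^2\le c_0J$. Therefore $U_1$ is admissible and satisfies both relations in \eqref{first}.

\emph{Step 2: The position of the front.}
Suppose that $X_t\ge\varrho$, that $U_t=u_t(X_t+\cdot)$ is admissible, and that $\|U_t-E\|=o(1)$. Set $X_{t+1}=X_t+L+\sigma(U_t)$. By Proposition \ref{prop:rad},
\begin{equation}\label{rec}
U_{t+1}=\cF(U_t)+\cW(U_t)+e_t
\end{equation}
with a negligible $e_t$. Admissibility alone gives $0\le\cW(U_t)\le C\eps E^q$. So by Proposition \ref{prop:F}(i), $U_{t+1}$ is admissible and $\|U_{t+1}-E\|=o(1)$, with a bound that does not depend on $U_t$. Thus the construction continues for all $t\ge1$, and all estimates are uniform in $t$ and $w$.

Define, in the original units,
$$
x_t=\ell X_t,\qquad c_b=\ell\bigl(L+\sigma(U_*)\bigr).
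$$
Since $\ell L=(L/p)^{1/p}$, the number $c_b$ has the stated asymptotics. Statement (iii) follows from $|\sigma|\le1$, $U_t(0)\ge1/2$, and $U_t(z)\le2e^{-\gamma z}$ for $z\ge0$.

\emph{Step 3: The trough.}
For $t\ge2$ put $r_t=4a\mu_1(U_{t-1})$. By \eqref{first} and \eqref{Gbound},
$$
r_2=\frac{4a}A\int_\R e^\zeta g(\nu^2e^\zeta)\,d\zeta+o(1)=\frac{4a^2}{\nu(w)^2}+o(1).
$$
For $t\ge2$, relation \eqref{rec} and Propositions \ref{prop:F}(iii) and \ref{prop:W}(ii) give
$$
U_t(\zeta-2L)=ae^\zeta+\frac{r_t}{4a}e^{-\zeta}+o(1)\quad\text{locally in }\zeta .
$$
We insert this in the definition of $\mu_j$. The tails of the integral are uniformly small by \eqref{Gbound}, and $(C_f)$ gives the same for the limiting integrand. Substituting $v=ae^\zeta$, we find
\begin{equation}\label{mu}
\mu_j(U_t)=\frac{\psi_j(r_t)}{Aa^j}+o(1),\qquad j\in\{1,q\},\quad t\ge2 .
\end{equation}
For $j=1$ this reads $r_{t+1}=T(r_t)+o(1)$, which is (i).

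\emph{Step 4: The speed.}
Let $D_t=U_t-U_*$ on $[-L,\infty)$. By \eqref{rec} and Propositions \ref{prop:F}(ii) and \ref{prop:W}(i),
\begin{equation}\label{D}
\|D_{t+1}-\eps\mu_q(U_t)E^q\|\le o(1)\|D_t\|+o(\eps).
\end{equation}
In particular $\|D_{t+1}\|\le\frac12\|D_t\|+C\eps$. Since $\|D_1\|\le2$, there is a $t_0=t_0(b)\ge2$ such that $\|D_t\|\le C\eps$ for $t\ge t_0$. For these $t$ the right-hand side of \eqref{D} is $o(\eps)$, and \eqref{dsigma} yields
$$
\sigma(U_{t+1})-\sigma(U_*)=\eps\mu_q(U_t)\,\Lambda(g'(E)E^q)+o(\eps).
$$
An integration by parts, whose boundary terms vanish by $(C_f)$, gives
$$
\Lambda(g'(E)E^q)=\frac1A\int_0^\infty u^{q-2}g'(u)\,du+o(1)=\frac{2-q}A\int_0^\infty u^{q-3}g(u)\,du+o(1).
$$
Now $x_{t+2}-x_{t+1}-c_b=\ell(\sigma(U_{t+1})-\sigma(U_*))$. So \eqref{mu} implies (ii) with
$$
\eta_b=\frac{\ell\eps}{A^2a^q}\int_0^\infty u^{q-3}g(u)\,du=b^{1-3^p+o(1)} .
$$

\emph{Step 5: Dependence on the initial function.}
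The function $f$ is Lipschitz and $K$ is bounded. Hence $u_t$, $t\ge1$, depends continuously on $w$ in the supremum norm. By induction, using \eqref{dom}, \eqref{Gbound} and dominated convergence, $X_t$ and $r_t$ are continuous in $w$. The formula for $r_2$ and the choice of $P$ then give $r_2(P)\supset I$.

Finally let $d=1$, and perturb $u_0$ on a given bounded set. Since $\kappa(x)\le e^{L-|x|}$, the resulting change of $U_1$ is negligible if the perturbation is small enough in $L^1$. Steps 1--4 apply without change, with the same $X_1$. Dominated convergence shows that $r_2=4a\mu_1(U_1)$ depends continuously on $u_0$.
\end{proof}

\section{The limiting map}\label{sec5}

We need the following property of the pair $(T,\psi_q)$.
\begin{enumerate}
\item[$(C_T)$] There exist $M\in\N$ and compact intervals $I_0,I_1\subset I\subset(0,\infty)$ such that:
\begin{itemize}
\item[(a)] $I$ lies in the interior of $T^M(I_i)$ for $i=0,1$;
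\item[(b)] the function $\Psi=\sum_{j=0}^{M-1}\psi_q\circ T^j$ maps $I_0$ and $I_1$ onto disjoint intervals.
\end{itemize}
\end{enumerate}
We repeatedly use a standard fact of interval dynamics \cite{BC}: if the image of a compact interval under a continuous real function contains a compact interval $I'$, then some compact subinterval is mapped exactly onto $I'$.

\begin{proposition}\label{prop:horse}
Let $g(u)=u^{3/2}$ for $0\le u\le1$ and $g(u)=0$ for $u>1$. Then $(C_T)$ holds for $q=1$ and for $q=3$.
\end{proposition}

\begin{proof}
\emph{Step 1: Estimates for $T$.}
Here $A=2$ and $T=2\psi_1$. The map $T$ is continuous, $T(r)=0$ for $r\ge1$, and
$$
T(r)=2\int_0^{\sqrt{1-r}}(r+s^2)^{3/4}ds=2\sqrt{1-r}\int_0^1\bigl((1-s^2)r+s^2\bigr)^{3/4}ds\qquad(0\le r\le1).
$$
In particular $T(0)=0.8$. The concave function $x^{3/4}$ lies above its chord over $[r,1]$ and below its tangent at $1$. Hence
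\begin{equation}\label{Tb}
\tfrac23\bigl(1+2r^{3/4}\bigr)\sqrt{1-r}\le T(r)\le(1+r)\sqrt{1-r}\qquad(0\le r\le1).
\end{equation}
The lower bound gives the last row of the following table. The middle row is checked by taking fourth powers.
$$
\begin{array}{c|ccccc}
r&0.4&0.5&0.68&0.75&0.8\\ \hline
r^{3/4}>&0.5&0.59&0.748&0.805&0.845\\
T(r)>&1&1&0.94&0.87&0.8
\end{array}
$$
It also gives $T(r)\ge\frac23(1+2r)(1-r)\ge\frac23$ on $[0,0.4]$. The upper bound gives
$$
T(0.75)\le0.875,\qquad T(0.87)<0.68,\qquad T(0.94)<0.5 .
$$
For $0.75\le r<1$,
$$
T'(r)=-\frac1{\sqrt{1-r}}+\frac32\int_0^{\sqrt{1-r}}(r+s^2)^{-1/4}ds\le-2+\frac34\Bigl(\frac43\Bigr)^{1/4}<-1 .
$$
Thus $T$ has a repelling fixed point $r^*\in(0.8,0.87)$, and $T^2(r)<r$ for $r\in[0.75,r^*)$.

\emph{Step 2: Two intervals that cover themselves.}
We have $T^2(0)=T(0.8)>r^*$ and $T^2(0.4)=0$. Fix $\alpha\in(0,0.4)$ with $T^2(\alpha)>r^*$. For small $\tau>0$ put
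$$
N_0=[\alpha,0.4],\qquad N_1=[r^*-\tau,r^*+\tau],\qquad I=[\alpha,0.9].
$$
Then $T^2(N_0)\supset N_0\cup N_1$ and $T(N_1)\supset N_1$. The intervals $T^j(N_1)$ increase with $j$, so their union is an interval that $T$ maps into itself. The $T^2$-orbit of $r^*-\tau$ decreases until it falls below $0.75$, so this union contains $0.75$. By Step 1 it then contains, one after the other, the points
$$
0.87,\quad0.68,\quad0.94,\quad0.5,\quad1,\quad0 .
$$
Hence there is a $j_0$ with $T^{j_0}(N_i)\supset[0,1]$ for $i=0,1$.

Let $l\in\N$. Since $T^2(N_i)\supset N_i$, there is a compact interval $I_i\subset N_i$ such that $T^{2j}(I_i)\subset N_i$ for $0\le j\le l$ and $T^{2l}(I_i)=N_i$. With $M=2l+j_0$ we get $T^M(I_i)\supset[0,1]$, which proves (a).

It remains to choose $\tau$ and $l$ so that (b) holds. Below, $O(1)$ may depend on $\tau$ but not on $l$. On $I_1$,
\begin{equation}\label{I1}
|\Psi-2l\psi_q(r^*)|\le l\,\rho(\tau)+O(1),\qquad\text{where }\rho(\tau)\to0\text{ as }\tau\to0 .
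\end{equation}
For $r\in I_0$, group all but a bounded number of the terms of $\Psi(r)$ into the pairs $\psi_q(y)+\psi_q(x)$, where $y=T^{2j-1}(r)$, $x=T(y)$ and $1\le j<l$. The points $x$ and $T^2(x)$ belong to $N_0$, and $y\in T(N_0)$. Since $T$ vanishes on $[1,\infty)$, we have
\begin{equation}\label{xy}
0<x\le0.4,\qquad \tfrac23\le y<1,\qquad \tfrac23\le T(x)<1 .
\end{equation}

\emph{Step 3: The case $q=1$.}
By \eqref{xy}, $\psi_1(y)+\psi_1(x)=\frac12(x+T(x))\le0.7$. So $\Psi\le0.7\,l+O(1)$ on $I_0$. On the other hand $2\psi_1(r^*)=r^*>0.8$. By \eqref{I1}, (b) holds if we first take $\tau$ small and then $l$ large.

\emph{Step 4: The case $q=3$.}
The derivative of $s(r+s^2)^{7/4}$ with respect to $s$ is $(r+s^2)^{3/4}(r+\frac92s^2)$. Integrating over $[0,\sqrt{1-r}]$ and using \eqref{psi13}, we obtain
$$
\tfrac92\psi_3(r)=\sqrt{1-r}+\tfrac1{16}\,rT(r)\qquad(0\le r\le1).
$$
By \eqref{Tb}, $\sqrt{1-y}\ge T(y)/2=x/2$. With \eqref{xy} this gives
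$$
\tfrac92\bigl(\psi_3(y)+\psi_3(x)\bigr)\ge\frac x2+\frac x{24}+\sqrt{1-x}+\frac x{24}=\sqrt{1-x}+\frac{7x}{12}\ge1 .
$$
The last inequality holds at $x=0$ and $x=0.4$, and hence in between by concavity. So $\frac92\Psi\ge l-O(1)$ on $I_0$. On the other hand,
$$
\tfrac92\cdot2\psi_3(r^*)=2\sqrt{1-r^*}+\frac{(r^*)^2}8<2\sqrt{0.2}+\frac{0.87^2}8<0.99 .
$$
Again (b) follows from \eqref{I1}.
\end{proof}

\begin{corollary}\label{cor:n}
Let $p\in\{1,2\}$, $g(u)=u^{3/2}/(1+u^n)$ and $h(u)=\lambda u/(1+u^n)$. Then $(C_f)$ and $(C_T)$ hold for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Condition $(C_f)$ holds with $k=3/2$ and $m=n-3/2$. For fixed $M,I,I_0,I_1$, condition $(C_T)$ is preserved under uniformly small continuous perturbations of $T$ and $\psi_q$. So it follows from Propositions \ref{prop:lim} and \ref{prop:horse}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec6}

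Fix $n$ as in Corollary \ref{cor:n}, and let $M,I,I_0,I_1$ be given by $(C_T)$. Steps 1--3 use only $(C_K)$, $(C_f)$, $(C_T)$ and $q\ne2$, so (A) and (B) hold under these conditions. Step 1 is the usual argument for topological horseshoes, in which a curve is stretched repeatedly; compare \cite{KY}.

\emph{Step 1: Prescribing the itinerary.}
Since $q\ne2$, we can rename $I_0,I_1$ as $I_-,I_+$, in a suitable order, and find $\Gamma_-<\Gamma_+$ such that
$$
(2-q)\Psi<\Gamma_-\ \text{ on }I_-,\qquad(2-q)\Psi>\Gamma_+\ \text{ on }I_+ .
$$
Apply Theorem \ref{thm:red} with this $I$ and a small $\delta$. By statement (i) there and the uniform continuity of $T$, the differences $r_{t+j}-T^j(r_t)$, for $t\ge2$ and $0\le j\le M$, are as small as we wish. So, if $\delta$ is small enough, $(C_T)$ and statement (ii) have the following consequences.
\begin{itemize}
\item[(1)] If $t\ge2$ and $P'\subset P$ is an interval with $r_t(P')=I_-$ or $r_t(P')=I_+$, then $r_{t+M}(P')\supset I$.
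\item[(2)] Let $c'_\pm=c_b+\eta_b\Gamma_\pm/M$ and $t\ge t_0$. Then $x_{t+M+1}-x_{t+1}\le Mc'_-$ if $r_t\in I_-$, and $x_{t+M+1}-x_{t+1}\ge Mc'_+$ if $r_t\in I_+$.
\end{itemize}
For (1), note that $r_{t+M}$ takes values on both sides of $I$ on $P'$, and is continuous. For large $b$ we have $0<c'_-<c'_+$.

Let $(i_j)_{j\ge0}$ be any sequence of signs. Since $r_2(P)\supset I$, property (1) gives, by induction, compact intervals $P\supset P_0\supset P_1\supset\cdots$ with $r_{2+jM}(P_j)=I_{i_j}$. Any $w\in\bigcap_jP_j$ satisfies
\begin{equation}\label{itin}
r_{2+jM}(w)\in I_{i_j}\qquad\text{for all }j\ge0 .
\end{equation}

\emph{Step 2: The proof of (A).}
Fix $c_\pm$ with $c'_-<c_-<c_+<c'_+$, and let $N\ge t_0$ be a multiple of $M$. Given $(s_j)_{j\ge1}$, put $s_0=+$ and form $(i_j)$ by repeating each of $s_0,s_1,\dots$ exactly $N/M$ times. Choose $w$ as in \eqref{itin}. By (2), for $j\ge1$, the difference $x_{(j+1)N+3}-x_{jN+3}$ is at most $Nc'_-$ if $s_j=-$, and at least $Nc'_+$ if $s_j=+$. By Theorem \ref{thm:red}(iii), it differs from $R_{(j+1)N}-R_{jN}$ by at most $12+2C_{1/2}$. This bound does not depend on $N$, so (A) holds if $N$ is large.

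\emph{Step 3: The proof of (B).}
Let $(s_j)$ consist of alternating runs of the two signs, such that the ratio of the length of a run to the total length of the preceding runs tends to infinity. Evaluating $R_t/t$ at the ends of the runs gives $\underline c\le c_-$ and $\overline c\ge c_+$. By Theorem \ref{thm:red}(iii), both speeds lie in $[c_b-2,c_b+2]\subset(0,\infty)$ and do not depend on $\theta\in(0,1/2]$. There are uncountably many such sequences. Since $c_-<c_+$, different sequences give different solutions.

\emph{Step 4: The proof of (C).}
We use a monotone minorant of $f$ and a compactly supported subsolution, as in \cite{Thieme,W}. Fix $\lambda'\in(1,\lambda)$. There is a $\delta_1>0$ such that $f(u)\ge\lambda'\min\{u,\delta_1\}$ for $0\le u\le\max f$.

On a closed ball $B$ centered at $0$, convolution with $K$ is a compact self-adjoint operator with a positive kernel. The Rayleigh quotient of a constant shows that its principal eigenvalue tends to $1$ as the radius grows. Choose $B$ so that this eigenvalue exceeds $1/\lambda'$. Let $\varphi$ be the positive eigenfunction with maximum $1$, extended by zero. If $t\ge1$, $0<\delta_2\le\delta_1$ and $\xi\in\R^d$, then
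\begin{equation}\label{sub}
u_t\ge\delta_2\varphi(\cdot-\xi)\quad\text{implies}\quad u_{s}\ge\delta_2\varphi(\cdot-\xi)\ \text{ for all }s\ge t .
\end{equation}

For $t\ge1$, the values of $u_t$ on the shell $\bigl||y|-x_t\bigr|\le2\ell$ lie in $[e^{-2}/2,\,2e^2]$. The kernel is positive and the increments $x_{t+1}-x_t$ are bounded. Hence there is a $\delta_2\in(0,\delta_1]$, independent of $t$, such that $u_{t+1}\ge\delta_2$ on $\xi+B$ whenever $x_t\le|\xi|\le x_{t+1}+C_{1/2}$. Since $u_1$ is continuous and positive, we may also assume that $u_1\ge\delta_2$ on $\xi+B$ whenever $|\xi|\le x_1+C_{1/2}$. By \eqref{sub}, $u_t(\xi)\ge\delta_2\varphi(0)$ for all $t\ge1$ and $|\xi|\le R_t$. \qed

\section{An example with two robust speeds}\label{sec7}

The same reduction applies when the limiting map has two attracting cycles instead of a horseshoe.

\begin{proof}[Proof of Theorem \ref{thm:two}]
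Let $g_\infty=35$ on $[\frac{10}{11},1]$, $g_\infty=1$ on $(1,2]$, and $g_\infty=0$ elsewhere. For this function $A=4$, so $T=\psi_1$. By \eqref{psi13}, $\psi_1$ and $\psi_3$ vanish on $[4,\infty)$, and
$$
\psi_1(r)=\sqrt{4-r},\qquad\psi_3(r)=\frac{16-r}{12}\sqrt{4-r}\qquad(1\le r\le4).
$$
Moreover $\psi_1(0)=\frac{46}{11}>4.1$ and $\psi_3(0)=\frac73+\frac{35}3\bigl(1-\frac{1000}{1331}\bigr)>5$. By continuity there is an $\alpha\in(0,1)$ such that the following hold for $q\in\{1,3\}$.
\begin{itemize}
\item[(1)] $T$ maps $[1.5,1.6]$ into its interior, and $\psi_q<1.95$ on this interval.
\item[(2)] $T>4.1$ and $\psi_q>4.1$ on $[0,\alpha]$, and $T<\alpha/2$ on $[4,\infty)$.
\end{itemize}

Define $g_n(e^y)$ as the convolution of $y\mapsto g_\infty(e^y)$ with the centered normal density of variance $1/n$, and put $g_n(0)=0$. The function $g_n$ is of class $C^\infty$ on $[0,\infty)$ and positive on $(0,\infty)$. It is unimodal, because convolution with a log-concave density preserves unimodality \cite{Ibr}. It satisfies $(C_f)$ with $h=0$ and any exponents $k,m$, and the sequence $(g_n)$ satisfies the hypotheses of Proposition \ref{prop:lim}. Hence (1) and (2) hold for $g=g_n$ with some large $n$, which we now fix.

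Apply Theorem \ref{thm:red} to $f=bg_n$, with $I=[\alpha/2,2]$ and a small $\delta<0.01$. Choose two widths in $P$ for which $r_2=1.55$ and $r_2=\alpha/2$, respectively. For the first, statement (i) and (1) show that $r_t$ stays in $[1.5,1.6]$. So the averages of $\psi_q(r_t)$ over $t$ are at most $1.95$. For the second, $r_t$ alternates between $[0,\alpha]$ and $[4,\infty)$, so the lower limit of these averages is at least $2.05$. The same is true for nearby initial functions.

By statements (ii) and (iii), the speeds $\underline c,\overline c$ of one solution are at most $c_-$ and those of the other are at least $c_+$, where
$$
c_\pm=c_b+\bigl(2(2-q)\pm0.04\bigr)\eta_b .
$$
All of these speeds are at least $c_b-2>0$. The first solution is the slower one for the Laplace kernel, and the faster one for the Gaussian kernel.
\end{proof}

\end{document}
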